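\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\sK}{\mathsf{K}}
\newcommand*{\sF}{\mathsf{F}}
\newcommand*{\sP}{\mathsf{P}}
\newcommand*{\sT}{\mathsf{T}}

\title[A short proof of Suzuki's criterion]
{A short proof of Suzuki's criterion \\ for the Grand Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki characterized the Grand Riemann Hypothesis for real $L$-functions
in the Selberg class by a family of canonical systems:
certain Fredholm determinants must not vanish,
and a kernel formed from the solutions must tend to zero.
We give a short self-contained proof of this criterion.
Both conditions are obtained from one rule for differentiating
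a Hankel integral operator.
The proof needs no counting of zeros,
no explicit evaluation of the integral kernel,
and no de Branges spaces or model spaces.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_1}

The Grand Riemann Hypothesis (GRH) places the nontrivial zeros
of every $L$-function in the Selberg class on the line $\Re(s)=1/2$.
Following a proposal of Lagarias \cite{La05, La06},
Suzuki \cite[Theorem 2.4]{Su21} expressed GRH for real $L$-functions
in terms of canonical systems of differential equations.
The purpose of this paper is to prove his theorem by a shorter and more elementary argument.
We first describe it for the Riemann xi-function $\xi(s)$.

For $\omega>0$ and an integer $\nu>1/\omega$, the function
\[
\Theta(z)=\xi(\tfrac12-\omega-iz)^\nu/\xi(\tfrac12+\omega-iz)^\nu
\]
is, for large $\Im(z)$, the Fourier integral of a continuous function $K$
supported in $[0,\infty)$.
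Let $\sK$ be the integral operator with kernel $K(x+y)$,
and let $\sK[t]$ be its truncation to $L^2(-\infty,t)$.
The determinants $\det(1\pm\sK[t])$ define the Hamiltonian of a canonical system,
and a distinguished solution of this system defines a kernel $J(t;z,w)$.
The criterion says that the Riemann Hypothesis holds exactly when,
along a sequence $\omega\to0$, the determinants never vanish
and $J(t;z,z)\to0$ as $t\to\infty$.
\medskip

The original proof depends on the solution of an inverse problem in \cite{Su20},
which develops a method of Burnol \cite{Bu02, Bu03}.
Suzuki later simplified the sufficiency part,
by showing that the non-vanishing of the determinants
already makes $\Theta$ an inner function \cite[Theorem 1.2]{Su22}.
The shortest earlier proof known to us combines that result
with \cite[Theorems 1.3 and 1.5]{Su22}. It still has three substantial steps:
\begin{enumerate}
\item[(1-1)] $K$ is computed from the gamma factor and the Dirichlet coefficients,
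in order to verify differentiability hypotheses
(\cite[Proposition 4.1]{Su21});
\item[(1-2)] the eigenvalues $\pm1$ are excluded by proving that
$\gg T\log T$ zeros up to height $T$ survive the cancellation in $\Theta$,
which is too many for a function of exponential type
(\cite[Lemmas 5.1 and 5.2]{Su21});
\item[(1-3)] the limit of $J$ is found by relating $J$ to the reproducing kernel
of the Fourier image of $L^2(t,\infty)\cap\sK L^2(t,\infty)$
(\cite[Theorem 1.2]{Su20}, \cite[Sections 5 and 6]{Su22};
see \cite{Su25} for an axiomatic version).
\end{enumerate}
We replace them by the following:
\begin{enumerate}
\item[(2-1)] Stirling's formula alone shows that $\sK$ gains one derivative,
and $\sK$ anticommutes with $d/dx$ up to a boundary term;
\item[(2-2)] by (2-1), the eigenfunctions for $\pm1$ span a finite-dimensional space
of compactly supported functions that is stable under $d/dx$, and such a space is zero;
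\item[(2-3)] by (2-1), one integration by parts and the Cauchy--Schwarz inequality
give $0\le J(t;z,z)\ll_z e^{-2t\Im(z)}$, with $t$ fixed throughout the computation.
\end{enumerate}

Several ingredients are borrowed.
The relation between zero-free half-planes and the bound $|\Theta|\le1$ is known
(\cite{La05}, \cite[Proposition 1.2]{Su12}; see also \cite{Fr26}).
The sufficiency part follows \cite[Theorem 1.2]{Su22}
in watching $\Vert\sK[t]\Vert$ as $t$ grows.
The compact support in (2-2) was observed in \cite[Proposition 5.1]{Su21}.
Differentiating an integral equation is a device of Krein,
used for these operators in \cite[Section 2]{Su22},
and the argument with a finite-dimensional invariant space
is familiar from control theory \cite{BLR92}.
The operator $(1-\sK[t]^2)^{-1}$ that we use for (2-3) is the analogue of the one
in Burnol's projection onto Sonine spaces \cite{Bu02},
and the computation is a continuous form of the fact that
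Schur complements inherit displacement structure \cite{KS95}.
Our contribution is the route (2-1)--(2-3).
No result of the papers just cited is assumed below.
\medskip

Section \ref{sec_2} fixes the notation and states the results;
the criterion is Theorem \ref{thm_3}.
Section \ref{sec_3} carries out (2-1),
Sections \ref{sec_4} and \ref{sec_5} carry out (2-2) and (2-3),
and Section \ref{sec_6} completes the proof.
Section \ref{sec_7} is a supplement, not needed for the criterion,
in which we recover the other main results of \cite{Su21}.
Section \ref{sec_8} collects some remarks.

\section{Main Results} \label{sec_2}

We write $\C_+=\{z\,|\,\Im(z)>0\}$, $F^\sharp(z)=\overline{F(\bar z)}$, and
$(\sF f)(z)=\int_\R f(x)e^{izx}\,dx$.
The variables $s$ and $z=u+iv$ are related by $s=1/2-iz$.

\subsection{Selberg class and GRH}

A Dirichlet series $L(s)=\sum_{n\ge1}a_L(n)n^{-s}$ belongs to the Selberg class if
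\begin{enumerate}
\item[(S1)] it is absolutely convergent for $\Re(s)>1$;
\item[(S2)] $(s-1)^mL(s)$ is entire of finite order for some integer $m\ge0$,
the least of which is denoted by $m_L$;
\item[(S3)] $\Lambda_L(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j)\,L(s)$
satisfies $\Lambda_L(s)=\epsilon_L\Lambda_L^\sharp(1-s)$
for some $Q>0$, $\lambda_j>0$, $\Re(\mu_j)\ge0$ and $|\epsilon_L|=1$;
\item[(S4)] $a_L(n)\ll_\varepsilon n^\varepsilon$ for each $\varepsilon>0$;
\item[(S5)] $\log L(s)=\sum_n b_L(n)n^{-s}$ for large $\Re(s)$,
where $n>1$ runs over prime powers and $b_L(n)\ll n^\theta$ with $\theta<1/2$.
\end{enumerate}
Let $\mathcal S_\R$ be the set of those $L\not\equiv1$
for which $L$ and $\Lambda_L$ are real on the real line.
We use the following standard facts about $L\in\mathcal S_\R$ (see \cite{Pe05}).
The degree $d_L=2\sum_j\lambda_j$ is positive, and
$\xi_L(s)=s^{m_L}(s-1)^{m_L}\Lambda_L(s)$ is an entire function of order one
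whose zeros lie in $0\le\Re(s)\le1$. It satisfies
\begin{equation} \label{eq_fe}
\xi_L(s)=\epsilon_L\,\xi_L(1-s),\qquad \xi_L^\sharp=\xi_L,\qquad \epsilon_L=\pm1.
\end{equation}
We denote by ${\rm GRH}(L)$ the statement that $\xi_L(s)\ne0$ for $\Re(s)\ne1/2$.

\subsection{Auxiliary functions}

The following definitions are those of \cite[Section 2]{Su21};
we justify them in Section \ref{sec_3}.
Let $L\in\mathcal S_\R$, and let $(\omega,\nu)\in\R_{>0}\times\Z_{>0}$ satisfy
\begin{equation} \label{eq_delta}
\delta:=\nu\omega d_L>1.
\end{equation}
We display the dependence on $L$, $\omega$, $\nu$ only when it matters. Put
\begin{equation} \label{eq_theta}
E(z)=\xi_L(s+\omega)^\nu,\qquad
\Theta(z)=\frac{E^\sharp(z)}{E(z)}=\frac{E(-z)}{E(z)}
=\epsilon_L^\nu\,\frac{\xi_L(s-\omega)^\nu}{\xi_L(s+\omega)^\nu},
\end{equation}
and, with $v$ large,
\begin{equation} \label{eq_K}
K(x)=\frac1{2\pi}\int_{\Im(z)=v}\Theta(z)e^{-izx}\,dz.
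\end{equation}
For $t\ge0$, let $\sP_t$ be multiplication by the characteristic function of $(-\infty,t)$,
and regard $L^2(-\infty,t)$ as the subspace $\sP_tL^2(\R)$.
For $f\in L^2(-\infty,t)$, put
\[
(\sK f)(x)=\int_{-\infty}^tK(x+y)f(y)\,dy\quad(x\in\R),
\qquad \sK[t]f=\sP_t\sK f.
\]
Suppose that the two Fredholm determinants $\det(1\pm\sK[t])$ are nonzero. We then set
\begin{equation} \label{eq_phi}
\begin{gathered}
k_t=\sP_tK(\cdot+t),\qquad \varphi_t^\pm=(1\pm\sK[t])^{-1}k_t,\\
\phi^\pm(t,x)=K(x+t)\mp(\sK\varphi_t^\pm)(x),
\end{gathered}
\end{equation}
and, for large $\Im(z)$,
\begin{equation} \label{eq_U}
U^\pm(t,z)=e^{izt}\pm\int_t^\infty\phi^\pm(t,x)e^{izx}\,dx.
\end{equation}
With $\gamma(t)=\bigl(\det(1+\sK[t])/\det(1-\sK[t])\bigr)^2$, the functions
\begin{equation} \label{eq_AB}
A(t,z)=\frac12\,\gamma(t)^{1/2}E(z)U^+(t,z),\qquad
B(t,z)=\frac i2\,\gamma(t)^{-1/2}E(z)U^-(t,z)
\end{equation}
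continue to entire functions of $z$, and we define
\begin{equation} \label{eq_J}
J(t;z,w)=\frac{\overline{A(t,z)}B(t,w)-A(t,w)\overline{B(t,z)}}{\pi(w-\bar z)}.
\end{equation}

\subsection{Results for a single pair $(\omega,\nu)$}

\begin{theorem} \label{thm_1}
For $L\in\mathcal S_\R$ and $(\omega,\nu)$ satisfying \eqref{eq_delta},
the following are equivalent:
\begin{enumerate}
\item[(a)] $\Theta$ is holomorphic in $\C_+$ and $|\Theta|\le1$ there;
\item[(b)] $\Vert\sK[t]\Vert<1$ for all $t\ge0$;
\item[(c)] $\det(1\pm\sK[t])\ne0$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm_2}
If the conditions of Theorem \ref{thm_1} hold, then
\[
0\le J(t;z,z)\le\frac{|E(z)|^2}{4\pi v}\,e^{-2vt}
\qquad(t\ge0,\ z=u+iv\in\C_+).
\]
\end{theorem}

\subsection{Equivalent condition for GRH}

These two theorems lead to the criterion.

\begin{theorem}[{Suzuki \cite[Theorem 2.4]{Su21}}] \label{thm_3}
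Let $L\in\mathcal S_\R$. Then ${\rm GRH}(L)$ holds if and only if
some sequence $(\omega_n,\nu_n)_{n\ge1}$ in $\R_{>0}\times\Z_{>0}$
has the following properties:
\begin{enumerate}
\item $\omega_n$ decreases strictly to $0$;
\item $\nu_n\omega_nd_L>1$ for all $n$;
\item $\det(1\pm\sK_L^{\omega_n,\nu_n}[t])\ne0$ for all $n$ and all $t\ge0$;
\item $\lim_{t\to\infty}J_L^{\omega_n,\nu_n}(t;z,z)=0$ for all $n$ and all $z\in\C_+$.
\end{enumerate}
\end{theorem}

\section{Analytic properties of $\Theta$ and $\sK$} \label{sec_3}

We use $\Vert\cdot\Vert$ and $\langle f_1,f_2\rangle=\int f_1\overline{f_2}$
for the norm and the inner product of $L^2(\R)$.
Let $W_t$ be the Sobolev space of all $f\in L^2(-\infty,t)$
whose derivative $f'$ on $(-\infty,t)$ lies in $L^2(-\infty,t)$.
For $f\in W_t$, the value $f(t)$ means the limit from the left, so that
\begin{equation} \label{eq_parts}
2\Re\langle f',f\rangle=|f(t)|^2.
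\end{equation}

\begin{lemma} \label{lem_1}
There is $c>0$ such that $\Theta$ is holomorphic and
$\Theta(z)\ll|z|^{-\delta}$ for $\Im(z)\ge c$.
The function $K$ is real and continuous, vanishes on $(-\infty,0]$,
and satisfies $K(x)\ll e^{cx}$.
Moreover, $\sF K=\Theta$ for $\Im(z)>c$.
\end{lemma}

\begin{proof}
We have $L(s)\to1$ uniformly as $\Re(s)\to\infty$.
For large $\Re(s)$, Stirling's formula gives
\[
\Gamma(\lambda_j(s-\omega)+\mu_j)/\Gamma(\lambda_j(s+\omega)+\mu_j)\ll|s|^{-2\lambda_j\omega}.
\]
This proves the first assertion.
As $\delta>1$, the integral \eqref{eq_K} is continuous in $x$,
independent of $v\ge c$, and $\ll v^{1-\delta}e^{vx}$.
Taking $v=c$ gives the growth bound, and letting $v\to\infty$ gives $K(x)=0$ for $x\le0$.
The relation $\overline{\Theta(z)}=\Theta(-\bar z)$ shows that $K$ is real.
The last assertion is Fourier inversion.
\end{proof}

Thus the kernel of $\sK[t]$ is real, symmetric and continuous on $[-t,t]^2$,
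and vanishes elsewhere.
Hence $\sK[t]$ is a self-adjoint Hilbert--Schmidt operator,
and $\det(1\pm\sK[t])\ne0$ means that $1\pm\sK[t]$ is invertible.
Extended by zero to $L^2(\R)$, the operator $\sK[t]$ is continuous in $t$
for the Hilbert--Schmidt norm, and $\sK[0]=0$.
The functions $\varphi_t^\pm$ are real and supported in $[-t,t]$,
so \eqref{eq_U} converges for $\Im(z)>c$.

\begin{lemma} \label{lem_2}
Let $f\in L^2(-\infty,t)$.
Then $\sK f$ is continuous on $\R$ and vanishes on $(-\infty,-t]$,
we have $\sK[t]f\in W_t$ and $(\sK f)(t)=\langle f,k_t\rangle$, and
\begin{equation} \label{eq_symbol}
(\sF\sK f)(z)=\Theta(z)(\sF f)(-z)\qquad(\Im(z)>c).
\end{equation}
If $f\in W_t$, then
\begin{equation} \label{eq_rule}
(\sK f)'(x)=f(t)K(x+t)-(\sK f')(x)\qquad(x\in\R).
\end{equation}
\end{lemma}

\begin{proof}
The continuity, the support and the value at $t$ are clear from the definition.
For $v>c$, the function $e^{-vx}(\sK f)(x)$ is the convolution of
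$e^{-vx}K(x)\in L^1$ with $e^{-vx}f(-x)\in L^1\cap L^2$, which gives \eqref{eq_symbol}.
Since $z\Theta(z)$ is bounded on $\Im(z)=v$, Plancherel's theorem shows that
this convolution has its derivative in $L^2(\R)$. Hence $\sK[t]f\in W_t$.
If $f\in W_t$ and $K_1(x)=\int_0^xK(y)\,dy$, integration by parts gives
\[
(\sK f)(x)=f(t)K_1(x+t)-\int_{-\infty}^tK_1(x+y)f'(y)\,dy,
\]
and \eqref{eq_rule} follows on differentiating.
\end{proof}

To continue $U^\pm$ analytically, we put
\begin{equation} \label{eq_g}
g_{t,z}(x)=\int_t^\infty K(x+y)e^{izy}\,dy
=e^{-izx}\Bigl(\Theta(z)-\int_0^{x+t}K(y)e^{izy}\,dy\Bigr)
\end{equation}
for $\Im(z)>c$, and use the last expression as the definition
whenever $z$ is not a pole of $\Theta$. It shows that
\begin{equation} \label{eq_dg}
g_{t,z}'(x)=-iz\,g_{t,z}(x)-e^{izt}K(x+t),
\end{equation}
and that $g_{t,z}(x)=\Theta(z)e^{-izx}$ for $x\le-t$.
In particular, $\sP_tg_{t,z}\in W_t$ if $z\in\C_+$.

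\begin{lemma} \label{lem_3}
Suppose that $\det(1\pm\sK[t])\ne0$.
Then $E(z)U^\pm(t,z)$ continue to entire functions.
If $z\in\C_+$ is not a pole of $\Theta$, then
$\psi^\pm=(1\pm\sK[t])^{-1}\sP_tg_{t,z}$ belong to $W_t$, and
\begin{equation} \label{eq_Upsi}
U^\pm(t,z)=e^{izt}\pm\psi^\pm(t).
\end{equation}
\end{lemma}

\begin{proof}
Substituting \eqref{eq_phi} into \eqref{eq_U}, we get
\[
U^\pm(t,z)=e^{izt}\pm g_{t,z}(t)-\int_{-t}^tg_{t,z}(y)\varphi_t^\pm(y)\,dy.
\]
This gives the continuation, because $E(z)g_{t,z}(y)$ is entire in $z$.
For $z$ as stated, $\psi^\pm=\sP_tg_{t,z}\mp\sK[t]\psi^\pm$
lies in $W_t$ by Lemma \ref{lem_2}.
By self-adjointness, the last integral equals
$\langle\psi^\pm,k_t\rangle=(\sK\psi^\pm)(t)=\pm(g_{t,z}(t)-\psi^\pm(t))$,
which proves \eqref{eq_Upsi}.
\end{proof}

\section{Proof of Theorem \ref{thm_1}} \label{sec_4}

\subsection{(a) implies (b)}

Let $f\in L^2(-\infty,t)$.
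Then $e^{izt}(\sF f)(-z)$ lies in the Hardy space $H^2(\C_+)$,
on which multiplication by $\Theta$ is a contraction.
Hence \eqref{eq_symbol} and the Paley--Wiener theorem give $\sK f\in L^2(\R)$ and
\begin{equation} \label{eq_contr}
\Vert\sK f\Vert^2=\Vert\sK[t]f\Vert^2+\int_t^\infty|(\sK f)(x)|^2\,dx\le\Vert f\Vert^2.
\end{equation}
So $\sK[t]$ is a compact self-adjoint contraction.
Let $V$ be the sum of its eigenspaces for $1$ and $-1$.
Then $V$ is finite-dimensional, and we must show that $V=\{0\}$.

Suppose that $\sK[t]f=\pm f$.
By Lemma \ref{lem_2}, $f$ lies in $W_t$ and vanishes on $(-\infty,-t)$.
By \eqref{eq_contr}, the continuous function $\sK f$ vanishes on $[t,\infty)$,
so $f(t)=0$. Now \eqref{eq_rule} gives $\sK[t]f'=\mp f'$.
Therefore $d/dx$ maps $V$ into itself.
If $V\ne\{0\}$, then $d/dx$ has an eigenvector in $V$,
that is, a function $e^{\lambda x}$ on $(-\infty,t)$.
This is impossible, since every element of $V$ vanishes on $(-\infty,-t)$.

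\subsection{(b) implies (a)}

Fix $w\in\C_+$ and let $f(y)=e^{i\bar wy}\mathbf 1_{(-\infty,0)}(y)$.
Letting $t\to\infty$ in $\Vert\sP_t\sK f\Vert\le\Vert f\Vert$, we obtain
$\Vert\sK f\Vert^2\le\Vert f\Vert^2=1/(2\Im(w))$. By \eqref{eq_symbol},
\[
\Theta(z)=i(\bar w-z)\int_0^\infty(\sK f)(x)e^{izx}\,dx
\]
for $\Im(z)>c$. The right-hand side is holomorphic in $\C_+$,
so the equality holds throughout $\C_+$.
At $z=w$, the Cauchy--Schwarz inequality gives $|\Theta(w)|\le1$.

\subsection{(b) is equivalent to (c)}

Clearly (b) implies (c).
The norm $\Vert\sK[t]\Vert$ is continuous in $t$ and vanishes at $t=0$.
If (b) fails, it therefore equals $1$ for some $t$.
Then $1$ or $-1$ is an eigenvalue of $\sK[t]$, and (c) fails.
\hfill$\Box$

\section{Proof of Theorem \ref{thm_2}} \label{sec_5}

Fix $t\ge0$ and $z=u+iv\in\C_+$, and write
\[
\sT=\sK[t],\qquad g=\sP_tg_{t,z},\qquad h=(1-\sT^2)^{-1}g,\qquad \ell=\sT h.
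\]
Then $g=h-\sT\ell$, and $h,\ell\in W_t$ by Lemma \ref{lem_2}.
We express $J$ by the real number
\[
N=\langle g,h\rangle=\Vert h\Vert^2-\Vert\sT h\Vert^2.
\]

\subsection{A formula for $J$}

Since $(1\pm\sT)^{-1}g=h\mp\ell$, Lemma \ref{lem_3} gives
$U^\pm=e^{izt}-\ell(t)\pm h(t)$.
The factors $\gamma^{\pm1/2}$ cancel in \eqref{eq_J}, and so
\begin{equation} \label{eq_J1}
J(t;z,z)=\frac{|E(z)|^2}{4\pi v}\,\Re\bigl(\overline{U^+}U^-\bigr)
=\frac{|E(z)|^2}{4\pi v}\Bigl(|e^{izt}-\ell(t)|^2-|h(t)|^2\Bigr).
\end{equation}
We differentiate $g=h-\sT\ell$ by means of \eqref{eq_dg} and \eqref{eq_rule}:
\[
-izg-e^{izt}k_t=h'-\ell(t)k_t+\sT\ell'.
\]
Taking the inner product with $h$, and using $\langle k_t,h\rangle=\overline{\ell(t)}$, we get
\[
-izN-e^{izt}\,\overline{\ell(t)}
=\langle h',h\rangle-|\ell(t)|^2+\langle\ell',\ell\rangle.
\]
By \eqref{eq_parts}, twice the real part of this equality is
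\[
2vN-2\Re\bigl(e^{izt}\,\overline{\ell(t)}\bigr)=|h(t)|^2-|\ell(t)|^2.
\]
Hence \eqref{eq_J1} becomes
\begin{equation} \label{eq_J2}
J(t;z,z)=\frac{|E(z)|^2}{4\pi v}\bigl(e^{-2vt}-2vN\bigr).
\end{equation}

\subsection{Bounds for $N$}

It remains to prove $0\le N\le e^{-2vt}/(2v)$. By \eqref{eq_contr},
\begin{equation} \label{eq_N}
0\le\int_t^\infty|(\sK h)(x)|^2\,dx\le N.
\end{equation}
With $h$ kept fixed, Fubini's theorem gives
\[
\langle\sP_tg_{t,w},h\rangle=\int_t^\infty e^{iwx}\,\overline{(\sK h)(x)}\,dx
\qquad(\Im(w)>c).
\]
Both sides are holomorphic in $w\in\C_+$:
the left by \eqref{eq_g} and (a), the right by \eqref{eq_N}.
We may therefore take $w=z$.
The Cauchy--Schwarz inequality and \eqref{eq_N} then give
$N^2\le Ne^{-2vt}/(2v)$, as required.
\hfill$\Box$

\section{Proof of Theorem \ref{thm_3}} \label{sec_6}

We prove a little more at no extra cost. For $\omega_0\ge0$, consider the statement
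\begin{equation} \label{eq_zf}
\xi_L(s)\ne0\quad\text{for}\quad\Re(s)>\tfrac12+\omega_0.
\end{equation}
We show that it is equivalent to the existence of a sequence satisfying (1)--(4),
with the limit $0$ in (1) replaced by $\omega_0$.
By \eqref{eq_fe}, the case $\omega_0=0$ is Theorem \ref{thm_3}.
The case $0<\omega_0<1/2$ is the variant \cite[Theorem 6.1]{Su21}.

\subsection{Necessity} \label{sec_6_1}

Assume \eqref{eq_zf}, and let $(\omega,\nu)$ satisfy \eqref{eq_delta} and $\omega>\omega_0$.
The function $w\mapsto\xi_L(\frac12+w)$ has order one and is even or odd.
By Hadamard's theorem, it has the form
$Cw^m\lim_{R\to\infty}\prod_{0<|\alpha|<R}(1-w/\alpha)$,
where $\alpha$ runs over its zeros with multiplicity.
These zeros are permuted by $\alpha\mapsto-\bar\alpha$.
Hence, for $z\in\C_+$ and $w=-iz$,
\[
|\Theta(z)|=\lim_{R\to\infty}\prod_{|\alpha|<R}
\left|\frac{w-\overline{(\omega-\alpha)}}{w+(\omega-\alpha)}\right|^\nu\le1,
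\]
because $w$ and all $\omega-\alpha$ have positive real part.
Thus (a) holds.
By Theorems \ref{thm_1} and \ref{thm_2}, every sequence satisfying (1) and (2)
also satisfies (3) and (4). Such sequences exist because $d_L>0$.

\subsection{Sufficiency}

Assume (1)--(3).
By Theorem \ref{thm_1} and \eqref{eq_theta}, the quotient
$\xi_L(s-\omega_n)/\xi_L(s+\omega_n)$ has no pole in $\Re(s)>1/2$.
Suppose that $\xi_L(\rho)=0$ with $\Re(\rho)>1/2+\omega_0$.
For large $n$, the point $s=\rho-\omega_n$ lies in $\Re(s)>1/2$
and is a zero of the denominator, so $\xi_L(\rho-2\omega_n)=0$.
These zeros are distinct and converge to $\rho-2\omega_0$,
which is impossible for a nonzero entire function.
This proves \eqref{eq_zf}.
\hfill$\Box$

\section{The canonical system} \label{sec_7}

The criterion is now proved.
The same lemmas also give \cite[Theorems 2.1--2.3]{Su21},
which explain its meaning for canonical systems.
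We derive the differential equation along the lines of \cite[Section 2]{Su22}.
Let $[0,\tau)$ be the largest interval starting at $0$ on which
$\det(1\pm\sK[t])\ne0$.
Then $\tau>0$, because $\Vert\sK[t]\Vert\to0$ as $t\to0$.

\begin{theorem} \label{thm_4}
For $0\le t<\tau$, the entire functions $A(t,\cdot)$ and $B(t,\cdot)$
are real on $\R$, and are even and odd respectively.
We have $A(0,z)-iB(0,z)=E(z)$.
For each $z\in\C$, the functions $A$ and $B$ are continuously differentiable in $t$, and
\begin{equation} \label{eq_can}
-\frac{\partial}{\partial t}\begin{bmatrix}A\\B\end{bmatrix}
=z\begin{bmatrix}0&-1\\1&0\end{bmatrix}
\begin{bmatrix}1/\gamma(t)&0\\0&\gamma(t)\end{bmatrix}
\begin{bmatrix}A\\B\end{bmatrix}.
\end{equation}
If {\rm(a)} holds, then $\tau=\infty$,
$J(t;z,z)>0$ whenever $E(z)\ne0$,
and $J(t;z,w)\to0$ as $t\to\infty$ for all $z,w\in\C$.
\end{theorem}

The hypothesis of \cite[Theorem 2.3]{Su21} is that
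$|E^\sharp|<|E|$ in $\C_+$ or $\omega>1/2$.
Either implies (a), the second by Section \ref{sec_6_1} with $\omega_0=1/2$.

\begin{proof}
Put $G^\pm(z)=E(z)(e^{izt}\mp(\sF\varphi_t^\pm)(z))$.
These functions are entire and satisfy $(G^\pm)^\sharp(z)=G^\pm(-z)$.
Applying \eqref{eq_symbol} to \eqref{eq_phi}, and noting that
$\sP_t\phi^\pm(t,\cdot)=\varphi_t^\pm$, we find
\[
E(z)U^\pm(t,z)=G^\pm(z)\pm G^\pm(-z).
\]
This gives the symmetries.
It also gives the initial value, since $G^\pm=E$ and $\gamma=1$ at $t=0$.

Fix $z$ with $\Im(z)>c$.
If $\sP_tY\in L^2$, the equation $X\pm\sK\sP_tX=Y$ on $\R$
has exactly one solution with $\sP_tX\in L^2$, namely
\begin{equation} \label{eq_sol}
X=Y\mp\sK(1\pm\sK[t])^{-1}\sP_tY.
\end{equation}
For $Y=K(\cdot+t)$, it is $\phi^\pm(t,\cdot)$.
For $Y=g_{t,z}$, we call it $\psi^\pm(t,\cdot)$;
it extends the function of Lemma \ref{lem_3}.
By \eqref{eq_sol} and the norm continuity of $\sK[t]$,
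both solutions are continuous in $(t,x)$. We claim that
\begin{equation} \label{eq_pde}
\partial_x\psi^\pm=-iz\psi^\mp-U^\pm\phi^\mp,\qquad
\partial_t\psi^\pm=-U^\pm\phi^\pm.
\end{equation}
By \eqref{eq_rule}, \eqref{eq_dg} and \eqref{eq_Upsi},
the function $X=\partial_x\psi^\pm$ satisfies
$X\mp\sK\sP_tX=-izg_{t,z}-U^\pm K(\cdot+t)$, which gives the first equality.
The difference quotient $X=(\psi^\pm(t',\cdot)-\psi^\pm(t,\cdot))/(t'-t)$ satisfies
\[
(X\pm\sK\sP_tX)(x)
=-\frac1{t'-t}\int_t^{t'}K(x+y)\bigl(e^{izy}\pm\psi^\pm(t',y)\bigr)\,dy.
\]
The right-hand side vanishes for $x\le-\max(t,t')$
and tends to $-U^\pm K(x+t)$ locally uniformly as $t'\to t$.
So \eqref{eq_sol} gives the second equality.

Thus $\psi^\pm$ are of class $C^1$, and \eqref{eq_Upsi} and \eqref{eq_pde} yield
\[
\partial_tU^\pm=izU^\mp\mp q(t)U^\pm,\qquad q(t)=\phi^+(t,t)+\phi^-(t,t).
\]
Differentiating Fredholm's series for $\det(1\pm\sK[t])$
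with respect to the upper limit $t$ gives $\pm$ the first Fredholm minor at $(t,t)$,
that is, $\pm\phi^\pm(t,t)\det(1\pm\sK[t])$.
Hence $\gamma'=2q\gamma$, and \eqref{eq_can} follows for $\Im(z)>c$.
The solution of \eqref{eq_can} with initial value ${}^{\rm t}[A(0,z),B(0,z)]$
is entire in $z$, so it equals ${}^{\rm t}[A,B]$ for every $z$.

Finally, assume (a). Then $\tau=\infty$ by Theorem \ref{thm_1}.
The kernel $J$ is entire in $(\bar z,w)$, and \eqref{eq_can} gives
\begin{equation} \label{eq_lag}
J(t;z,w)-J(t';z,w)=\frac1\pi\int_t^{t'}
\Bigl(\frac{\overline{A(y,z)}A(y,w)}{\gamma(y)}
+\gamma(y)\overline{B(y,z)}B(y,w)\Bigr)dy.
\end{equation}
We have $J(t';z,z)\ge0$ for all $z\in\C$, by Theorem \ref{thm_2},
the symmetry $J(t';\bar z,\bar z)=J(t';z,z)$ and continuity.
So, for $w=z$, the right-hand side of \eqref{eq_lag} is at most $J(t;z,z)$.
If $E(z)\ne0$, the vector ${}^{\rm t}[A,B]$ never vanishes, and hence $J(t;z,z)>0$.
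By the Cauchy--Schwarz inequality in \eqref{eq_lag} with $t=0$,
the functions $J(t';z,w)$ are locally bounded uniformly in $t'$
and converge as $t'\to\infty$.
By Montel's theorem, the limit is entire in $(\bar z,w)$.
It vanishes for $w=z\in\C_+$ by Theorem \ref{thm_2}, and hence identically.
\end{proof}

\section{Miscellaneous Remarks} \label{sec_8}

\noindent
(1) A common zero of $E$ and $E^\sharp$ may cancel in $\Theta$,
so condition (a) for one pair $(\omega,\nu)$ does not by itself say that
$E$ has no zeros in $\C_+$.
In Section \ref{sec_6}, such cancellation is ruled out by letting $\omega_n$ vary.
Theorems \ref{thm_1} and \ref{thm_2} need no information about it.
\medskip

\noindent
(2) The proof of \eqref{eq_J2} uses only that $1\pm\sK[t]$ are invertible
and that $z\in\C_+$ is not a pole of $\Theta$.
The formula therefore holds on $[0,\tau)$ without ${\rm GRH}(L)$.
The location of the zeros matters only for the bounds on $N$.
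\medskip

\noindent
(3) For the Riemann zeta function, Suzuki \cite{Su26} has recently constructed
the canonical system attached to $\xi+\xi'$ from Weil's quadratic form,
and has obtained a criterion of a similar shape.
That system is different from the systems \eqref{eq_can} considered here.

\end{document}
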